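\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introA}{Theorem~\ref{thm:generic}}
\newtheorem*{introB}{Corollary~\ref{cor:alt}}
\newtheorem*{introC}{Theorem~\ref{thm:aniso}}
\newtheorem*{introD}{Corollary~\ref{cor:genusone}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}_2\C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The hyperbolic torsion polynomial beyond libroid knots}
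\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agol and Dunfield showed that the hyperbolic torsion polynomial $\cT_K$ detects the genus of libroid knots. We go past this class in two ways. First, take any prime twist-reduced knot diagram with at least two twist regions, with no condition on signs or orientations. For almost every choice of the numbers of full twists, we show that $\deg\cT_K\geq 2\deg\Delta_K-2$, so $\cT_K$ detects the genus whenever the Alexander polynomial does. The same holds in many families where only one twist region of each rational tangle varies. The proof joins the holonomy to the trivial representation through an explicit parameter space. Second, we extend the Agol--Dunfield theorem to allow, besides books of $I$-bundles, any piece whose twisted intersection form is anisotropic over the trace field.
\end{abstract}

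\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$ with exterior $X$ and genus $g(K)$. The holonomy of $X$ has a unique lift $\alpha\colon\pi_1X\to\SL$ for which the meridian has trace $2$. The Alexander polynomial twisted by $\alpha$ is the \emph{hyperbolic torsion polynomial} $\cT_K\in\C[t^{\pm1}]$ of Dunfield, Friedl and Jackson. Like the classical polynomial $\Delta_K$, it bounds the genus from below:
\[
\deg\cT_K\leq 4g(K)-2,\qquad \deg\Delta_K\leq 2g(K).
\]
After computing $\cT_K$ for all hyperbolic knots with at most 15 crossings, those authors proposed

\begin{conjecture}[\cite{DFJ}]\label{conj}
A hyperbolic knot $K\subset S^3$ has $\deg\cT_K=4g(K)-2$, and it is fibered exactly when $\cT_K$ is monic.
\end{conjecture}

\noindent
Agol and Dunfield \cite[Theorem 6.2]{AD} proved the statement about the genus for \emph{libroid} knots, whose exteriors are cut into books of $I$-bundles by minimal genus Seifert surfaces. Many alternating knots are not libroid. In fact it is not even clear that $\cT_K$ should do as well as $\Delta_K$, since the holonomy is far from the trivial representation. Our main result is that it almost always does.

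Take a knot diagram made up of $r\geq2$ rational tangles, and add $n_e$ full twists to the innermost twist region of the $e$th tangle. We call the resulting knots $K(n)$, $n\in\Z^r$, a \emph{twist family} if encircling these $r$ twist regions gives a hyperbolic link. The family is \emph{pure} if each tangle is a single twist region. Every prime twist-reduced diagram with at least two twist regions gives a pure family; see Section~\ref{sec:families} for details. A statement holds for \emph{almost all} $n$ if it fails for only $O(N^{r-1})$ of the integer points of $[-N,N]^r$.

\begin{introA}
Let $K(n)$ be a twist family which is pure, or in which at least one of the encircling curves has nonzero linking number with the knot. For almost all $n$, the knot $K=K(n)$ is hyperbolic and
\[
\deg\cT_K\geq 2\deg\Delta_K-2 .
\]
For these $n$, if equality holds and $\cT_K$ is monic, then $\Delta_K$ is monic.
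\end{introA}

\noindent
Thus $\deg\cT_K=4g(K)-2$ for each of these knots with $\deg\Delta_K=2g(K)$. This includes those that are alternating, positive, or more generally homogeneous \cite{Cro}. The strands being twisted may be oriented the same way, so the genus can be unbounded in a family. The diagram may also contain any number of short twist regions which do not vary. One consequence is

\begin{introB}
Fix $r\geq2$. Among the hyperbolic alternating knots with twist number $r$ and at most $c$ crossings, the proportion for which either part of Conjecture~\ref{conj} fails is $O(1/c)$.
\end{introB}

Besides \cite{AD}, earlier work treats particular families of 2-bridge and pretzel knots by explicit calculation \cite{Mor,MT1,Aso,MT2}.

\subsection{Motivation}
Having maximal degree is a Zariski open condition on a character variety, so a sharp bound at an abelian character spreads over any component containing that character. This idea is used in \cite{KM} and \cite{DFJ}. The difficulty is to show that the component containing the holonomy reaches such a character. We do this for the deformation space of a whole twist family, by parametrizing it. A Cayley transform turns the condition that meridians be parabolic into a system of linear equations for vectors on the edges of the diagram. These are a complex form of the propagation equations behind Chelkak's s-embeddings for the Ising model \cite{Che}; compare also \cite{Lis}.

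\subsection{Sutured manifolds}
Theorem~\ref{thm:generic} neither contains nor follows from the theorem of Agol and Dunfield. Our second result does contain it. Let $k$ be the trace field of $K$. The twisted cohomology of an essential subsurface $R$ of a minimal genus Seifert surface carries a quadratic form $q_R$ defined over $k$. The form is \emph{anisotropic} if it vanishes on no nonzero vector defined over $k$.

\begin{introC}
Cut the exterior of a hyperbolic knot $K$ along disjoint minimal genus Seifert surfaces, and then along disjoint incompressible product annuli. If each resulting piece $N$ is a book of $I$-bundles or has $q_{R_+(N)}$ anisotropic, then $\deg\cT_K=4g(K)-2$.
\end{introC}

\begin{introD}
If a hyperbolic knot has genus one and its trace field does not contain $\sqrt{-1}$, then $\deg\cT_K=2$.
\end{introD}

\noindent
The pretzel knots $P(a,b,c)$ with odd $a,b,c\geq3$ are not libroid, because the minimal genus Seifert surface is unique \cite{Ban} and its complement has guts of negative Euler characteristic \cite{Lac}. Theorem~\ref{thm:generic} covers almost all of them. Corollary~\ref{cor:genusone} covers $P(3,3,3)$, whose trace field is cubic \cite{LP}, so Theorem~\ref{thm:aniso} is a strict extension of \cite[Theorem 6.2]{AD}.

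The form $q_R$ goes back to Meyer \cite{Mey}, and Calegari \cite{Cal} used once-punctured tori to constrain trace fields. Porti's note \cite{Por} concerns the nontriviality of twisted Alexander polynomials, which in genus one is the question at hand. We have not been able to consult it, and claim no priority for Corollary~\ref{cor:genusone}.

\subsection{What is not proved}
We do not settle Conjecture~\ref{conj}, even for all alternating knots. We do not know whether $\deg\cT_K\geq2\deg\Delta_K-2$ holds for every hyperbolic knot, and the constants in our estimates are not explicit.

\subsection{Outline of contents}
Section~\ref{sec:background} collects definitions and known results. Section~\ref{sec:aniso} proves Theorem~\ref{thm:aniso} and is independent of what follows. In Section~\ref{sec:universal} we write down one determinant that computes $\cT_K$ throughout a twist family. Section~\ref{sec:parameter} builds the parameter space on which this determinant lives, and Section~\ref{sec:degenerate} follows it to the trivial representation. Theorem~\ref{thm:generic} is deduced in Section~\ref{sec:count}.

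\section{Background}\label{sec:background}

\subsection{Notes on conventions}\label{sec:conv}
The degree of a Laurent polynomial is the difference of its extreme exponents, and $\doteq$ denotes equality up to a factor $\pm t^i$. For $x,y\in\C^2$ put $\pair{x,y}=\det(x,y)$. For $s\in\C^2$ let $\mathsf N(s)$ be the nilpotent matrix $x\mapsto\pair{s,x}s$. Every nonzero nilpotent $2\times 2$ matrix is $\mathsf N(s)$ for an $s$ which is unique up to sign. We have $h\mathsf N(s)h^{-1}=\mathsf N(hs)$ for $h\in\SL$, and $\tr\mathsf N(s)\mathsf N(s')=-\pair{s,s'}^2$. Consequently:
\begin{itemize}
\item[(N)] Two ordered pairs of nilpotent matrices whose products have the same nonzero trace are conjugate by an element of $\SL$, which is unique up to sign.
\end{itemize}

\subsection{The hyperbolic torsion polynomial}\label{sec:torsion}
Let $E$ be the local system on $X$ given by $\alpha$. We use the following facts.
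\begin{itemize}
\item[(T1)] One has $\deg\cT_K\leq4g(K)-2$. If $K$ is fibered, then equality holds and $\cT_K$ is monic \cite{DFJ}.
\item[(T2)] $H^*(X;E)=0$ \cite{MFP}.
\item[(T3)] Take a deficiency one presentation of $\pi_1X$ in which some generator is a meridian. Twist its Fox matrix by $\alpha$ and the abelianization, and omit that generator. The determinant is $\doteq(1-t)^2\,\cT_K$ \cite[\S2]{DFJ}.
\end{itemize}

\subsection{Dehn presentations}\label{sec:dehn}
Given an oriented knot diagram, fix a basepoint above it and another below it. For each region $f$, let $\gamma_f$ be the path from the upper point to the lower point through $f$. These paths generate the fundamental groupoid of the exterior. There is one relation $\gamma_a\gamma_b^{-1}=\gamma_d\gamma_c^{-1}$ at each crossing, where the overstrand separates $a$ from $b$ and $d$ from $c$. If an edge $j$ has $L(j)$ on its left and $R(j)$ on its right, then $\gamma_{L(j)}\gamma_{R(j)}^{-1}$ is its oriented meridian. We fix adjacent regions $f_0$ and $f_1$. Setting $\gamma_{f_0}=1$ gives a presentation as in (T3), with meridian $\gamma_{f_1}$.

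A representation is given by matrices $g_f$ satisfying the relations. A $1$-cocycle is a choice of vectors $z_f$ such that the affine maps $x\mapsto g_fx+z_f$ still satisfy them. The coboundaries are the cocycles $z_f=x-g_fy$ with $x,y\in\C^2$.

\subsection{Twist families}\label{sec:families}
A rational tangle in standard form is obtained from two side-by-side arcs, its \emph{core}, by repeatedly crossing two neighboring ends. Let $K(0)$ be an oriented knot with a diagram whose crossings all lie in $r\geq2$ disjoint discs $B_e$, each containing such a tangle. Let $c_e$ be a small circle around the two strands of the core in $B_e$, and let $K(n)$ be the result of putting $n_e$ full twists into that core for each $e$. We call $K(n)$ a \emph{twist family} if the link $\Lambda=K(0)\cup\bigcup_ec_e$ is hyperbolic.

The family is \emph{pure} if each tangle is its core alone, or its core followed by one half twist of the same two strands. A prime twist-reduced diagram with $r\geq2$ twist regions belongs to a pure family with $r$ parameters, since its full augmentation is hyperbolic \cite{Ada,Pur}.

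Call $e$ \emph{parallel} if the linking number of $c_e$ with the knot is $\pm2$, and \emph{antiparallel} if it is $0$. Collapsing each $B_e$ to a vertex $e$ gives a connected directed plane graph $D$ with $2r$ edges, two entering and two leaving each vertex. We take $f_0$ and $f_1$ among its regions. The knot passes twice through each vertex. Two vertices are \emph{interlaced} if their passes alternate along the knot.

Let $f,f'$ be the regions at the sides of the core in $B_e$, and $a,a'$ the regions at its first and second ends. Put
\[
C=\gamma_{f'}\gamma_f^{-1},\quad H=\gamma_a\gamma_f^{-1},\quad \bar H=CH^{-1},\quad H'=\gamma_{a'}\gamma_f^{-1},\quad \bar H'=CH'^{-1},
\]
with a subscript $e$ when needed. The last four are meridians of the strands at the two ends of the core, or their inverses, and $C$ represents the longitude of $c_e$. Working inward from $\partial B_e$, the crossing relations express all five as words in the generators belonging to regions of $D$. These words do not depend on $n$. With $f$ and $f'$ named in the appropriate order, the twists impose the relation
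\begin{equation}\label{eq:relation}
C_e^{n_e}H_eC_e^{-n_e}=H_e' .
\end{equation}
So the group of $K(n)$ has a deficiency one presentation with generators the $\gamma_f$ for the regions $f\neq f_0$ of $D$, and relations \eqref{eq:relation}.

\begin{lemma}\label{lem:top}
In $\pi_1(S^3\setminus\Lambda)$, no two of the four meridians at a vertex of $D$ commute, and $H_e$ does not commute with $\bar H_e$. The graph on the vertices of $D$ which joins interlaced pairs is connected.
\end{lemma}

\begin{proof}
As $\Lambda$ is hyperbolic, a sphere meeting it in two points cannot have one of the $c_e$ on each side. Consider the four-punctured sphere surrounding $B_e$, or the one surrounding only its core and $c_e$. It has an encircling curve on each side, so compressing it would produce a forbidden sphere. It is therefore $\pi_1$-injective, which gives the first claim.

The components of the interlacement graph give a noncrossing partition of the cyclically ordered passes. If there are at least two, then the passes of some component are consecutive. That component is joined to the rest of $D$ by just two edges, which again gives a forbidden sphere.
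\end{proof}

\subsection{Dehn filling}\label{sec:filling}
A \emph{configuration} assigns $g_f\in\SL$ to each region of $D$, so that each $m_j=g_{L(j)}g_{R(j)}^{-1}$ is parabolic with trace $2$. We use the same letters for the words $C,H,\dots$ and their values on $g$. Note that
\[
\tr(\bar H-1)(H-1)=\tr C-2=\tr(\bar H'-1)(H'-1).
\]
If $\tr C_e\neq2$, then by (N) exactly two matrices $\pm\mu_e\in\SL$ conjugate $(H_e,\bar H_e)$ to $(H_e',\bar H_e')$. They commute with $C_e$. A \emph{decorated configuration} $(g,\mu)$ is a configuration with all $\tr C_e\neq2$, together with a choice of each $\mu_e$. The \emph{gauge group} $\SL\times\SL$ acts by $g_f\mapsto hg_fh'$ and $\mu_e\mapsto h\mu_eh^{-1}$.

Thurston's Dehn filling theorem \cite{Thu,NZ} gives a holomorphic family of representations $\rho_u\colon\pi_1(S^3\setminus\Lambda)\to\mathrm{PSL}_2\C$, for $u$ in a polydisc $U$ about $0\in\C^r$, as follows. The representation $\rho_0$ is the holonomy, and the meridian of $K(0)$ stays parabolic. The suitably oriented longitude and meridian of $c_e$ have complex lengths $u_e$ and $v_e(u)$, where $v_e(0)=0$. When all $|n_e|$ are large, $K(n)$ is hyperbolic and its holonomy is induced by $\rho_{u(n)}$, where $u(n)$ solves $n_eu_e+v_e(u)=2\pi i$. Thus in the local coordinates
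\begin{equation}\label{eq:coords}
y_e=u_e/(2\pi i-v_e(u)),
\end{equation}
the point $u(n)$ is $(1/n_1,\dots,1/n_r)$.

Lift the elements $\rho_u(\gamma_f\gamma_{f_0}^{-1})$ holomorphically to matrices $g_f(u)\in\SL$, so that they are given by $\alpha$ at one point $u(n)$. By continuity every $m_j$ has trace $2$ on $U$. Hence $g(u)$ is a configuration, and it gives $\alpha$ at every $u(n)$. By Lemma~\ref{lem:top} and the faithfulness of $\rho_0$, we may shrink $U$ so that the four $m_j$ at each vertex have distinct fixed points and all $\tr C_e\neq2$. Then $\tr C_e=-2\cosh(u_e/2)$. There are $2^r$ holomorphic ways to decorate $g(u)$, which we call the \emph{branches}. By \eqref{eq:relation}, at $u(n)$ one of the branches has $\mu_e=C_e^{n_e}$ for all $e$.

\section{Anisotropic homology products}\label{sec:aniso}

We follow \cite{AD} for the terminology of sutured manifolds and books of $I$-bundles. A sutured manifold $N$ is a \emph{homology product} if $H^*(N,R_\pm;E)=0$. We need three results from that paper.
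\begin{itemize}
\item[(S1)] A connected taut sutured manifold with $R_\pm$ nonempty is a homology product as soon as $H^1(N,R_-;E)=0$ \cite[Proposition 3.1]{AD}.
\item[(S2)] If $X$ cut along a minimal genus Seifert surface is a homology product, then $\deg\cT_K=4g(K)-2$ (\cite[Theorem 3.3]{AD}, after \cite{FK}).
\item[(S3)] A taut book of $I$-bundles is a homology product if no core of a gluing annulus has trace $2$ \cite[Theorem 4.1]{AD}.
\end{itemize}

Since its image contains a parabolic, $\alpha$ can be conjugated into $\mathrm{SL}_2k$, where $k$ is the trace field. In this section all cohomology has coefficients in the resulting local system with fiber $k^2$.

As observed in \cite{AD}, no essential simple closed curve on a minimal genus Seifert surface has trace $2$. Indeed, the surface has no accidental parabolics \cite{Fen}, and the longitude has trace $-2$ \cite{Cal}. Every such curve is therefore acyclic. So if $R$ is a compact subsurface with essential boundary, then $H^0(R)=0$ and $H^1(R,\partial R)=H^1(R)$. The cup product and the skew form $\pair{\,,\,}$ combine to give a symmetric pairing on $H^1(R)$, which is nondegenerate by Poincar\'e duality. Let $q_R$ be its quadratic form.

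\begin{theorem}\label{thm:aniso}
Cut the exterior of a hyperbolic knot $K$ along disjoint minimal genus Seifert surfaces, and then along disjoint incompressible product annuli. If each resulting piece $N$ is a book of $I$-bundles or has $q_{R_+(N)}$ anisotropic, then $\deg\cT_K=4g(K)-2$.
\end{theorem}

\begin{proof}
The pieces are taut \cite[Lemma 3.12]{Gab}. The annuli and their boundary circles are acyclic, and a stack of homology products is a homology product. By Mayer--Vietoris and (S2), it suffices to show that each piece $N$ is a homology product. For a book this follows from (S3) as in \cite{AD}, because the core of a gluing annulus is isotopic to an essential simple closed curve on one of the Seifert surfaces.

Suppose $q_{R_+}$ is anisotropic, and let $\omega\in H^1(N)$ vanish on $R_-$. The class $\omega\cup\omega\in H^2(N;k)$ is zero on $[\partial N]$. The sutures are acyclic, so $H^1(\partial N)$ is the orthogonal sum of $H^1(R_+)$ and $H^1(R_-)$. Hence $q_{R_+}(\omega|_{R_+})=0$, and $\omega$ vanishes on all of $\partial N$. Shrink $N$ so that it embeds in the interior of $X$. By Mayer--Vietoris, $\omega$ extends over $X$, and so $\omega=0$ by (T2). As $H^0(R_-)=0$, this shows that $H^1(N,R_-)=0$, and (S1) applies.
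\end{proof}

\begin{lemma}\label{lem:torus}
If $R$ is a one-holed torus and $\tr\alpha(\partial R)-2$ is not a square in $k$, then $q_R$ is anisotropic.
\end{lemma}

\begin{proof}
Let $a,b$ be the images of standard generators of $\pi_1R$. Put $J=ab-ba$ and $d=\tr\alpha(\partial R)-2$. The matrices $J$, $Ja$ and $Jb$ have trace zero, and $\det J=-d$. So $J^2=d$, and $J$ conjugates $a$ and $b$ to their inverses. Thus $J$ covers the elliptic involution of $R$, and induces an endomorphism $J_*$ of the plane $H^1(R)$ with $J_*^2=d$ and $(J_*x,J_*y)=-d\,(x,y)$. Taking $y=J_*x$ gives $(x,J_*x)=0$. If $x\neq0$ is isotropic, then $J_*x\in x^\perp=kx$, so $J_*$ has an eigenvalue in $k$ and $d$ is a square.
\end{proof}

\begin{corollary}\label{cor:genusone}
If a hyperbolic knot has genus one and its trace field does not contain $\sqrt{-1}$, then $\deg\cT_K=2$.
\end{corollary}

\begin{proof}
Cut along one Seifert surface of genus one, and apply Lemma~\ref{lem:torus} with $\tr\alpha(\partial R)-2=-4$.
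\end{proof}

\section{One determinant for a whole family}\label{sec:universal}

For the rest of the paper, fix a twist family which is pure or has a parallel vertex.

Let $(g,\mu)$ be a decorated configuration. Assign to $\gamma_f$ the affine map $x\mapsto t^{i(f)}g_fx+z_f$. Here $i(f)$ is the linking number of $\gamma_f\gamma_{f_0}^{-1}$ with the knot, and the $z_f\in\C^2$ are unknowns with $z_{f_0}=z_{f_1}=0$. A word $w$ then has a linear part $\hat w$ and a translation part $z(w)$. The coefficients of $z(w)$ are the twisted Fox derivatives of $w$.

For antiparallel $e$, put $G_e=(\mu_e-1)(C_e-1)^{-1}$ and consider the linear expression
\begin{equation}\label{eq:anti}
\mu_e\,z(H_e)-z(H_e')+(1-\hat H_e')\,G_e\,z(C_e).
\end{equation}
For parallel $e$ we have $\hat C_e=t^{\ell_e}C_e$ with $\ell_e=\pm2$. Introduce a variable $T_e$ and an unknown $p_e\in\C^2$, and consider the two expressions
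\begin{equation}\label{eq:par}
T_e\mu_e\,z(H_e)-z(H_e')+(1-\hat H_e')(T_e\mu_e-1)\,p_e,\qquad(\hat C_e-1)\,p_e-z(C_e).
\end{equation}
Together, \eqref{eq:anti} and \eqref{eq:par} form a square system in the $z_f$ and $p_e$. Its determinant $\delta$ is a Laurent polynomial in $t$ and the $T_e$. We write $\delta_{\mathbf m}$ for the coefficient of the monomial with exponent vector $\mathbf m$. Each $\delta_{\mathbf m}$ is gauge invariant, and is a polynomial in the entries of the $g_f$, $\mu_e$ and $G_e$.

Let $\cA$ be the determinant of the corresponding scalar system, in which $g_f$ and $\mu_e$ are replaced by $1$ and $G_e$ by $n_e$. Its coefficients $\cA_{\mathbf m}(n)$ are integer polynomials in the antiparallel $n_e$. The \emph{Newton polytope} of $\cA$ is the convex hull of the $\mathbf m$ for which $\cA_{\mathbf m}$ is not the zero polynomial.

Now take $g=g(u(n))$ and $\mu_e=C_e^{n_e}$, and substitute
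\begin{equation}\label{eq:subst}
T_e=t^{\ell_en_e}.
\end{equation}
We have $z(C^nHC^{-n})=\hat C^nz(H)+(1-\hat H')z(C^n)$ and $z(C^n)=(\hat C^n-1)(\hat C-1)^{-1}z(C)$. So eliminating the $p_e$ leaves the Fox matrix of the relations \eqref{eq:relation}. By (T3) and its classical counterpart,
\begin{equation}\label{eq:specialize}
\delta\doteq(1-t)^2\,\cT_{K(n)}\prod_e\det(t^{\ell_e}C_e-1),\qquad
\cA\doteq\Delta_{K(n)}\prod_e(t^{\ell_e}-1),
\end{equation}
where the products run over the parallel vertices. The second formula holds for every $n\in\Z^r$.

Theorem~\ref{thm:generic} comes from the following comparison, which is proved in the next two sections.

\begin{proposition}\label{prop:key}
Let $\bv$ be a vertex of the Newton polytope of $\cA$. If $\delta_{2\bv}$ is constant along one of the branches $u\mapsto(g(u),\mu(u))$, then its value is $\cA_\bv(n)^2$ for every $n$. In particular, $\delta_{2\bv}$ does not vanish identically on any branch.
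\end{proposition}

\section{A parameter space}\label{sec:parameter}

Fix a vertex $e_0$ of $D$, chosen to be parallel if there is a parallel vertex.

\subsection{The Cayley transform}
For a traceless matrix $P$ with $1-P$ invertible, put $\kappa(P)=(1-P)^{-1}(1+P)$. The map $\kappa$ is a bijection onto the elements of $\SL$ without eigenvalue $-1$, and
\begin{equation}\label{eq:cayley}
\kappa(P)-\kappa(P')=2\,(1-P)^{-1}(P-P')(1-P')^{-1}.
\end{equation}
A product $gg'^{-1}$ is parabolic of trace $2$ exactly when $g-g'$ has rank one. So $g_f=\kappa(P_f)$ is a configuration exactly when there are nonzero vectors $s_j$ on the edges of $D$ with
\begin{equation}\label{eq:spinor}
P_{L(j)}-P_{R(j)}=\mathsf N(s_j).
\end{equation}
A function on the edges of $D$ is the difference across edges of a function on the regions if and only if it is \emph{conserved}, meaning that at each vertex its incoming and outgoing sums agree. Conservation at all $e\neq e_0$ implies conservation at $e_0$.

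\subsection{Propagation}
Order the two incoming edges and the two outgoing edges at each vertex. Given $O=(O_e)_{e\neq e_0}\in\mathrm O(2,\C)^{r-1}$, say that a scalar or vector valued function $\xi$ on the edges \emph{propagates} if
\[
\xi_{\mathrm{out}(e)}=O_e\,\xi_{\mathrm{in}(e)}\qquad\text{for all }e\neq e_0.
\]
By orthogonality, a product of two propagating scalar functions is conserved. In particular, if $s$ propagates then $\mathsf N(s_j)$ is conserved. Conversely, suppose $\mathsf N(s_j)$ is conserved and the two incoming vectors at each $e\ne e_0$ are independent. Then $s$ propagates for a unique $O$.

Let $\Omega$ be the Zariski open set of $O$ for which the only propagating scalar function that vanishes on both edges leaving $e_0$ is zero. There are $2r-2$ equations and $2r-2$ other edges. So for $O\in\Omega$, any values on those two edges extend uniquely to a propagating function.

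Consider the tuples consisting of a point $O\in\Omega$, a basis of $\C^2$, a traceless matrix $P_{f_0}$, and a number $\eps\in\C$. Put the basis on the edges leaving $e_0$ and propagate it to get $s$. Define the $P_f$ by \eqref{eq:spinor}, and set
\[
g_f=\kappa(\eps P_f).
\]
By \eqref{eq:cayley}, $m_j=1+2\eps\mathsf N(s_j)+O(\eps^2)$. Thus the nilpotent matrix $(H_e-1)/\eps$ extends holomorphically over $\eps=0$. Its value there is $\pm2\mathsf N(s_j)$, where $j$ is the edge of $D$ reached by following the strand of $H_e$ outward from the core. The same holds for $\bar H_e$, $H_e'$ and $\bar H_e'$, and so $(\tr C_e-2)/\eps^2$ also extends over $\eps=0$.

Let $\cB$ be the set of tuples for which all $1-\eps P_f$ are invertible and all $(\tr C_e-2)/\eps^2$ are nonzero. Let $\cW\to\cB$ be the $2^r$-sheeted covering obtained by choosing, for each $e$, a matrix $\mu_e\in\SL$ that conjugates
\[
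\big((H_e-1)/\eps,\ (\bar H_e-1)/\eps\big)\quad\text{to}\quad\big((H_e'-1)/\eps,\ (\bar H_e'-1)/\eps\big).
\]
Such matrices exist by (N). A point of $\cW$ with $\eps\neq0$ gives a decorated configuration, so the $\delta_{\mathbf m}$ are holomorphic on $\cW\cap\{\eps\neq0\}$. The slice $\eps=1$ is a complex manifold of dimension $(r-1)+4+3=r+6$.

\subsection{The holonomy}
We next show that the hyperbolic structures lie in this parameter space.

\begin{lemma}\label{lem:holonomy}
Let $u^*=u(n)$ for some $n$ with all $|n_e|$ large. After a gauge transformation, $g_f(u^*)=\kappa(P_f)$ for all $f$, the four vectors $s_j$ at each vertex are pairwise independent, and they propagate for some $O\in\Omega$.
\end{lemma}

\begin{proof}
Write $g=g(u^*)$. Let $\sigma_j\neq0$ be fixed by $m_j$, and put $\sigma_j'=g_{L(j)}^{-1}\sigma_j$. For generic $h\in\SL$, no $hg_f$ has eigenvalue $-1$, so $hg_f=\kappa(P_f)$ and \eqref{eq:spinor} holds. Since $P_{L(j)}s_j=P_{R(j)}s_j$, both $hg_{L(j)}$ and $hg_{R(j)}$ send $(1-P_{L(j)})s_j$ to $(1+P_{L(j)})s_j$. Hence $s_j$ is a nonzero multiple of $h\sigma_j+\sigma_j'$. For edges $j\neq l$ at one vertex, $\pair{h\sigma_j+\sigma_j',\,h\sigma_l+\sigma_l'}$ is a constant plus
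\[
\pair{h\sigma_j,\sigma_l'}+\pair{\sigma_j',h\sigma_l}.
\]
This is a nonzero linear function of $h$, because $\sigma_j$ and $\sigma_l$ are independent. As $\SL$ lies in no affine hyperplane, a generic $h$ makes $s_j$ and $s_l$ independent for all such pairs. Replace $g$ by $hg$, and let $O$ be the point for which $s$ propagates.

Let $\xi$ be a propagating scalar function which vanishes on the edges leaving $e_0$. The function $\xi_js_j$ is conserved, so $\xi_js_j=\zeta_{L(j)}-\zeta_{R(j)}$ for some vectors $\zeta_f$. At each vertex $e$ there is a vector $q_e$ with $\xi_j=\pair{s_j,q_e}$ on all four edges. For $e\neq e_0$, solve for $q_e$ on the incoming edges and propagate. At $e_0$, conservation forces $\xi$ to vanish on the incoming edges too, so $q_{e_0}=0$ works. It follows that $\zeta_f-P_fq_e$ takes the same value on the four regions at $e$.

Put $z_f=(1-P_f)^{-1}\zeta_f$. For $x,y\in\C^2$ we have
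\begin{equation}\label{eq:cobdry}
z_f=x-g_fy\iff\zeta_f=(x-y)-P_f(x+y).
\end{equation}
So on the four regions at $e$ we can write $z_f=x_e-g_fy_e$. Use this formula to extend $z$ over the regions of the diagram of $K(n)$ that lie inside $B_e$. Every crossing lies in some $B_e$, so the result is a cocycle. By (T2) it is a coboundary, and \eqref{eq:cobdry} then gives a single vector $q$ with $\xi_j=\pair{s_j,q}$ for all $j$. The edges leaving $e_0$ show that $q=0$. Thus $\xi=0$ and $O\in\Omega$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\delta_{\mathbf m}$ has a constant value along a branch, then it has that value at all points with $\eps\neq0$ of some component of $\cW$.
\end{lemma}

\begin{proof}
The conclusions of Lemma~\ref{lem:holonomy} are open conditions. Hence the map
\[
(u,h,h')\longmapsto\big(hg(u)h',\ h\mu(u)h^{-1}\big)
\]
lifts holomorphically to the slice $\eps=1$ of $\cW$, near some point with $u=u^*$. This map is locally injective. Indeed, all $u_e^*$ are small and nonzero, so the traces $-2\cosh(u_e/2)$ determine $u$ locally. The meridians have no common fixed point, so the gauge group acts with finite stabilizers. Both source and target have dimension $r+6$, so the image is open in the slice.

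Replacing $(s,P,\eps)$ by $(\lambda s,\lambda^2P,\lambda^{-2}\eps)$ does not change $(g,\mu)$. So $\delta_{\mathbf m}$ is constant on an open subset of $\cW$, and the lemma follows by analytic continuation.
\end{proof}

\section{Degenerating to the trivial representation}\label{sec:degenerate}

\subsection{Basic setup}
Deleting the disc $B_{e_0}$ leaves two oriented arcs of the diagram. The crossings and the cores divide these into segments. Fix a basis $b,b'$ of $\C^2$, and take parameters $\eps$ and $\nu=(\nu_e)_{e\neq e_0}$. We look for a vector $\sigma$ on each segment, and give that segment the meridian $1+2\eps\mathsf N(\sigma)$. We impose three conditions.
\begin{enumerate}
\item The initial segments of the two arcs carry $b$ and $b'$.
\item At a crossing, the vector on the overstrand is unchanged. The vector on the understrand is multiplied by the meridian of the overstrand or its inverse, as in the Wirtinger relation.
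\item From the first end of the core at $e$ to the second, both vectors are multiplied by $\mu_e=\exp(\nu_eY_e)$. Here $Y_e=\eps^{-1}\log C_e$, and $C_e=\bar H_eH_e$ is computed from the vectors at the first end.
\end{enumerate}
These equations are holomorphic across $\eps=0$, where $Y_e=\pm2\mathsf N(\sigma)\pm2\mathsf N(\sigma')$ for the vectors $\sigma,\sigma'$ at the first end. At $(\eps,\nu)=(0,0)$ they just say that the vectors are constant along each arc. So the implicit function theorem gives a holomorphic solution for $(\eps,\nu)$ in a small polydisc.

Around each crossing and each core outside $B_{e_0}$, the product of the meridians is trivial. They therefore come from a configuration $g(\eps,\nu)$ with $g_{f_0}=1$. For $e\neq e_0$, the matrix $\mu_e$ conjugates $(H_e,\bar H_e)$ to $(H_e',\bar H_e')$. When $\eps=0$, all $g_f$ equal $1$, and the vectors change only at cores with $\nu_e\neq0$.

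\begin{lemma}\label{lem:generic}
Let $\eps=0$. For $\nu$ outside a proper analytic subset, at every $e\neq e_0$ the two incoming vectors are independent, and so are the two vectors at the first end of the core.
\end{lemma}

\begin{proof}
It suffices to find, for each $e$, one $\nu$ with $\nu_e=0$ for which the two passes through $e$ carry independent vectors. By Lemma~\ref{lem:top} there is a shortest path $e_0,e_1,\dots,e_l=e$ in the interlacement graph. We find such a $\nu$, supported on $e_1,\dots,e_{l-1}$, by induction on $l$. For $l=1$, the passes carry $b$ and $b'$ when $\nu=0$.

Let $l\geq2$, and start with the $\nu$ already found for $e_{l-1}$. Write $\sigma,\sigma'$ for the independent vectors at $e_{l-1}$. The vertices $e_0,\dots,e_{l-2}$ span a connected subgraph, and none of them is interlaced with $e$. So one of the two arcs of the knot between the passes of $e$ avoids them all. This arc passes exactly once through $e_{l-1}$, say on the strand carrying $\sigma$. Now vary $\nu_{e_{l-1}}$ from $0$. The determinant of the two vectors at $e$ has derivative $\pm\pair{\sigma,Y_{e_{l-1}}\sigma}=\pm2\pair{\sigma,\sigma'}^2\neq0$. So it is nonzero for small $\nu_{e_{l-1}}\neq0$.
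\end{proof}

We still need $\mu_{e_0}$. Choose a base value $\nu^*$ as follows.

If $e_0$ is parallel, let $\nu^*=0$. At $(0,\nu^*)$, each end of the core at $e_0$ carries the vectors $b$ and $b'$.

If $e_0$ is antiparallel, choose $e_1$ interlaced with $e_0$. Let $\nu^*_{e_1}$ be small and nonzero, and let all other $\nu_e^*$ be zero. Each of the two arcs passes once through $e_1$, and returns to the end of the core at $e_0$ from which it left. So one end carries $b$ and $\mu_{e_1}^{\pm1}b$. These are independent, by the derivative computed in Lemma~\ref{lem:generic}.

In both cases $(\tr C_{e_0}-2)/\eps^2$ is nonzero on a small polydisc $Q$ about $(0,\nu^*)$. By (N) there are two holomorphic choices of $\mu_{e_0}$ on $Q$.

\begin{lemma}\label{lem:component}
Let $\cW'$ be a component of $\cW$. For one of the two choices of $\mu_{e_0}$, the family $(g,\mu)$ lifts to $\cW'$ over a nonempty open subset of $Q$.
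\end{lemma}

\begin{proof}
Work near a point $(0,\nu)\in Q$ as in Lemma~\ref{lem:generic}. The matrices $P_f=\eps^{-1}\kappa^{-1}(g_f)$ are holomorphic. They satisfy \eqref{eq:spinor} for holomorphic vectors $s_j$, which at $\eps=0$ equal $\pm\sigma_j$, where $\sigma_j$ is our vector on the edge $j$. We may choose these signs freely.

The incoming vectors at each $e\neq e_0$ are independent, so $s$ propagates for a unique $O$. At $\eps=0$, the matrix $Y_e$ sends each of the vectors $\sigma,\sigma'$ at the first end to $\pm2\pair{\sigma,\sigma'}$ times the other. Since $\nu$ is small, $O_e$ is close to a signed permutation matrix which carries values along the strands of the knot. Any such collection of signed permutations lies in $\Omega$, because the two arcs cover all edges. So $O\in\Omega$, and each choice of signs gives a lift to $\cW$. By choosing the signs one after another along each arc, we can prescribe both signs in each of these permutation matrices.

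The component $\cB'$ of $\cB$ under $\cW'$ is specified by the signs $\det O_e$. Its subset $\cB_0'=\cB'\cap\{\eps=0\}$ is nonempty by what we just showed. It is connected, being Zariski open in an irreducible variety. Over $\cB_0'$ we have $\mu_es_j=\eta_es_{j'}$ with $\eta_e=\pm1$, where $j$ and $j'$ are the edges at the two ends of the strand of $H_e$. Thus the covering is trivial over $\cB_0'$, with sheets indexed by $(\eta_e)$, and $\cW'$ contains one of these sheets.

For $e\neq e_0$, use the sign on the strand of $H_e$ to obtain the required $\eta_e$, and the sign on the other strand to obtain the required $\det O_e$. Finally, choose the sign of $\mu_{e_0}$ to obtain $\eta_{e_0}$.
\end{proof}

\subsection{The limit}
When there is no parallel vertex we need one fact about $\cA$.

\begin{lemma}\label{lem:kirchhoff}
Suppose the family is pure and all vertices are antiparallel. If $e_0$ and $e_1$ are interlaced and $\bv$ is a vertex of the Newton polytope of $\cA$, then $\partial^2\cA_\bv/\partial n_{e_0}\partial n_{e_1}$ is a nonzero polynomial.
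\end{lemma}

\begin{proof}
Each twist region bounds a band, and the knot $K(n)$ has a Seifert surface made of discs joined by these $r$ bands. Let $\Gamma$ be the graph whose vertices are the discs and whose edges are the bands. The Seifert matrix has the form $V(n)=V(0)+\sum_e\pm n_e\,w_ew_e^{T}$, where the vector $w_e$ records how a basis of $H_1(\Gamma)$ runs over the edge $e$.

By \eqref{eq:specialize}, $\cA\doteq\det(V(n)-tV(n)^T)$ for each $n\in\Z^r$. Only finitely many factors $\pm t^i$ can occur, and both sides are polynomial in $n$, so one factor works for all $n$. By the Cauchy--Binet formula, the part of $\det V(n)$ of highest degree in $n$ is $\sum_F\pm\prod_{e\notin F}n_e$, summed over the spanning trees $F$ of $\Gamma$. In particular $\det V(n)$ is a nonzero polynomial, and so $\cA_\bv=\pm\det V(n)$.

Cutting the band $e_0$ splits the boundary into two circles. Cutting the interlaced band $e_1$ joins them again. The surface is then still connected, so some spanning tree avoids both $e_0$ and $e_1$.
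\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose $\delta_{2\bv}$ has the constant value $\beta$ along a branch. For antiparallel $e\neq e_0$, the matrix
\[
G_e=\frac{\exp(\nu_eY_e)-1}{\exp(\eps Y_e)-1}
\]
is a convergent power series in $Y_e$ when $\eps\neq0$. So $\delta_{2\bv}$ extends holomorphically over the connected set $Q\cap\{\eps\neq0\}$. By Lemmas~\ref{lem:dense} and~\ref{lem:component}, it equals $\beta$ on this whole set, for one choice of $\mu_{e_0}$.

\emph{Case 1: $e_0$ is parallel.} Fix $n$, put $\nu_e=\eps n_e$, and let $\eps\to0$. Then $g_f\to1$, and for $e\neq e_0$ we have $\mu_e\to1$ and, when $e$ is antiparallel, $G_e\to n_e$. The matrix $\mu_{e_0}$ has a limit with eigenvalues $\omega^{\pm1}$. All the other matrices have become scalar, so putting this limit in triangular form gives
\[
\delta\longrightarrow\cA(\omega T_{e_0})\,\cA(\omega^{-1}T_{e_0}),
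\]
where we show only the variable $T_{e_0}$. As $\bv$ is a vertex, the coefficient of $2\bv$ on the right is $\cA_\bv(n)^2$. Hence $\beta=\cA_\bv(n)^2$.

\emph{Case 2: there is no parallel vertex.} The family is then pure, and we derive a contradiction. Fix $n$, hold $\nu_{e_1}=\nu_{e_1}^*$, put $\nu_e=\eps n_e$ for $e\neq e_0,e_1$, and let $\eps\to0$. Again $g_f\to1$, and for $e\neq e_0,e_1$ we have $\mu_e\to1$ and $G_e\to n_e$.

For $e=e_0,e_1$, the limit of $\mu_e$ commutes with the limit of $(C_e-1)/\eps$. The latter is traceless and invertible, because the vectors at an end of the core are independent. So the limit of $\mu_e$ is diagonalizable. It is not the identity. For $e_1$ this is because $\nu_{e_1}^*$ is small and nonzero. For $e_0$ it is because one end of each strand carries a vector near $b$, and the other end a vector near $b'$. Thus the limit has no eigenvalue $1$, and $G_e^{-1}=(C_e-1)(\mu_e-1)^{-1}\to0$.

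For $t\neq0,1$, multiply the expression \eqref{eq:anti} at $e=e_0,e_1$ on the left by $G_e^{-1}(1-\hat H_e')^{-1}$. The result tends to $z(C_e)$. In the scalar system, $n_e$ occurs only in the row of $e$, with coefficient $(1-\hat H_e')z(C_e)$. Therefore
\[
\frac{\delta}{\det G_{e_0}\,\det G_{e_1}}\longrightarrow\left(\frac{\partial^2\cA}{\partial n_{e_0}\partial n_{e_1}}\right)^{2}.
\]
The degrees in $t$ are bounded, so the convergence holds for each coefficient. By Lemma~\ref{lem:kirchhoff}, the coefficient of $2\bv$ on the right is nonzero for some $n$. Then $\delta_{2\bv}\to\infty$, which is impossible for a constant.
\end{proof}

\section{Almost all twistings}\label{sec:count}

\begin{theorem}\label{thm:generic}
Let $K(n)$ be a twist family which is pure, or in which at least one of the encircling curves has nonzero linking number with the knot. For almost all $n$, the knot $K=K(n)$ is hyperbolic and
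\[
\deg\cT_K\geq 2\deg\Delta_K-2 .
\]
For these $n$, if equality holds and $\cT_K$ is monic, then $\Delta_K$ is monic.
\end{theorem}

\begin{lemma}\label{lem:count}
If $F$ is holomorphic near $0\in\C^r$ and is not identically zero there, then $F(1/n_1,\dots,1/n_r)\neq0$ for almost all $n$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Fix a small closed real cube about $0$. It contains $(1/n_e)$ for almost all $n$. The fibers of a bounded subanalytic set under a projection have a uniformly bounded number of components \cite[Theorem 3.14]{BM}. So there is an $M$ such that each function $F(\,\cdot\,,y_2,\dots,y_r)$ either vanishes identically or has at most $M$ zeros in the cube. Functions of the second kind account for $O(N^{r-1})$ points of $[-N,N]^r$. The first kind occurs only when $(y_2,\dots,y_r)$ is a zero of every Taylor coefficient of $F$ in $y_1$. Some coefficient is a nonzero function, and induction applies to it.
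\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Consider the functions $\delta_{2\bv}$, $\delta_{2\bv}-1$ and $\delta_{2\bv}+1$ on $U$, for all vertices $\bv$ and all branches. Discard the following $n$:
\begin{enumerate}
\item those with some $|n_e|$ too small for Section~\ref{sec:filling} to apply;
\item those for which $u(n)$ is a zero of one of these functions that does not vanish identically;
\item those for which \eqref{eq:subst} sends two distinct monomials of $\delta$, or two of $\cA$, to the same power of $t$.
\end{enumerate}
The first and third kinds lie in finitely many hyperplanes. The second kind is controlled by Lemma~\ref{lem:count}, in the coordinates \eqref{eq:coords}. So almost all $n$ remain.

Take a remaining $n$, and the branch with $\mu_e=C_e^{n_e}$ at $u(n)$. Let $\bv_+$ and $\bv_-$ be the vertices of the Newton polytope of $\cA$ which \eqref{eq:subst} sends to the highest and lowest powers of $t$. By Proposition~\ref{prop:key} and (2), both $\delta_{2\bv_\pm}$ are nonzero at $u(n)$. By (3), these terms do not cancel under the substitution. Hence $\deg\delta\geq2\deg\cA$ after substituting. If there are $p$ parallel vertices, then \eqref{eq:specialize} gives
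\[
\deg\delta=\deg\cT_K+2+4p,\qquad\deg\cA=\deg\Delta_K+2p,
\]
and the inequality follows.

If equality holds, then $\delta_{2\bv_+}$ is the leading coefficient of $\delta$. If moreover $\cT_K$ is monic, then $\delta_{2\bv_+}=\pm1$ at $u(n)$ by \eqref{eq:specialize}. By (2) it is constant along the branch. Proposition~\ref{prop:key} now shows that the integer $\cA_{\bv_+}(n)$ is $\pm1$, and up to sign this is the leading coefficient of $\Delta_K$.
\end{proof}

\begin{corollary}\label{cor:alt}
Fix $r\geq2$. Among the hyperbolic alternating knots with twist number $r$ and at most $c$ crossings, the proportion for which either part of Conjecture~\ref{conj} fails is $O(1/c)$.
\end{corollary}

\begin{proof}
Such a knot has a prime twist-reduced alternating diagram with $r$ twist regions and at most $c$ crossings. So it is $K(n)$ for one of finitely many pure families, with $n\in[-c,c]^r$. An alternating knot has $\deg\Delta_K=2g(K)$, and is fibered if $\Delta_K$ is monic; these theorems of Crowell and Murasugi can be found in \cite{Cro}. For all but $O(c^{r-1})$ of our knots, Theorem~\ref{thm:generic} and (T1) therefore give both parts of the conjecture.

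For a lower bound on the total number of knots, take the 2-bridge links with continued fraction $[a_1,\dots,a_r]$, where all $a_i\geq2$ and $\sum a_i\leq c$. They are hyperbolic and alternating, with twist number $r$. Whether such a link is a knot depends only on the parities of the $a_i$, and some choice of parities gives knots. By Schubert's classification each knot arises a bounded number of times. So for large $c$ the total is at least a positive constant times $c^r$.
\end{proof}

\end{document}
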